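\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{xcolor}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zero}{\mathsf{0}}
\newcommand{\su}{\mathsf{S}}
\newcommand{\ph}{\mathsf{c}}

\title[Self-reference by address]{Self-reference by address\\
{\footnotesize A Short Proof of a Theorem of Grabmayr and Visser}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grabmayr and Visser showed that a monotonic and $\mathcal E$-adequate G\"odel
numbering can be self-referential for efficient numerals, and that a strongly
monotonic one can still satisfy the Strong Diagonal Lemma for the basic
language of arithmetic. We obtain both results from one explicit formula. Each
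occurrence of a string in a fixed list of strings receives an address, and the
code of a string is its least address. Monotonicity is then immediate, and
self-reference follows from a comparison of lengths.
\end{abstract}

\maketitle

\section{Introduction}

The most direct way for an arithmetical sentence to speak about itself is to
contain a closed term whose value is the code of that very sentence. In the
language $\mathcal L^0$, with signature $\zero,\su,+,\times$, the familiar
G\"odel numberings leave no room for this. Other numberings do. A numbering
$\xi$ is \emph{self-referential} if each formula $A(x)$ has an instance,
formed with the numeral of some number $n$, whose code is $n$. The possibility
was pointed out in \citep[footnote~6]{Kripke1975}. For constructions, see
\citep{Visser1989}, \citep{Heck2007}, \citep{HV2014} and \citep{Kripke2023}.

One may suspect that such numberings cannot be \emph{monotonic}, that is, that
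they must sometimes give a part a larger code than the whole. For the standard
numerals $\underline n$ the suspicion is correct. Answering a question of
Hamkins, \citet{GV} refuted it for the efficient, or dyadic, numerals
$\overline n$. They went on to consider Halbach's constraint of \emph{strong
monotonicity}, under which an expression must also have a smaller code than
the numeral that names it. This rules out self-referential numberings, but it
turns out not to rule out self-reference by means of other closed terms.
Finally, their numberings are \emph{$\mathcal E$-adequate}: on the codes,
syntax is elementary. We collect these results in one statement.

\begin{theorem}[Grabmayr and Visser]\label{thm:main}
Let $\mathcal L\supseteq\mathcal L^0$ have a finite signature. There are
$\mathcal E$-adequate G\"odel numberings $\xi_1$ and $\xi_2$ of the strings
over the alphabet of $\mathcal L$, both monotonic with respect to sub-strings,
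with the following properties.
\begin{enumerate}[a.]
\item For each term or formula $C(x)$ of $\mathcal L$, there is a number $n$
with $\xi_1(C(\overline n))=n$.
\item The numbering $\xi_2$ is strongly monotonic for efficient and for
standard numerals. For each term or formula $C(x)$ of $\mathcal L$, there is a
closed $\mathcal L^0$-term $t$ with
$\mathsf R\vdash t=\underline{\xi_2(C(t))}$.
\end{enumerate}
\end{theorem}

The only earlier proofs we know of are those in
\citep[Sections~4--7 and Appendix~A]{GV}, where the sub-string version of (b)
is left to the reader. The purpose of this paper is to give a short proof of
the whole theorem.

We keep the plan of Grabmayr and Visser. One substitutes a short name of a
large power of~$2$ into the $k$-th template, gives the result that power as
its code, and accommodates its parts just below. They carry this out by
building a list in stages, inserting at each stage the parts not yet listed,
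together with filler expressions. They must then count the parts of a
substitution instance, check that the list is closed under parts and free of
repetitions, and track by induction which numerals have appeared. Strong
monotonicity takes a further computation with dyadic digits, and
$\mathcal E$-adequacy a limited course-of-values recursion.

Three changes make these steps unnecessary.
\begin{enumerate}[i.]
\item We number \emph{occurrences} of strings, by a formula, and take the
least number that a string receives. So no record of earlier assignments is
needed.\footnote{A least index is also taken in \citep[Appendix~A]{GV}. There
the indices describe parts of a template \emph{before} substitution. The
resulting numbering is not monotonic, and a second numbering is introduced to
repair it on well-formed expressions. Our addresses describe positions
\emph{after} substitution.}
\item We make the $k$-th name longer than all earlier substitution instances.
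So it does not occur in them, whatever their shape.
\item For (b), we use names that lack a two-letter pattern found in every
digit of an efficient numeral. So substitution creates no large efficient
numerals.
\end{enumerate}

After fixing the definitions in Section~\ref{sec:prelim}, we give the
construction in Section~\ref{sec:construction} and obtain $\xi_1$. In
Section~\ref{sec:strong}, a different choice of names yields $\xi_2$. In
Section~\ref{sec:comp}, we check $\mathcal E$-adequacy, which completes the
proof. No result of \citep{GV} is used.

\section{Technical Preliminaries}\label{sec:prelim}

The constraints on numberings recalled in this section are those
of \citep{GV}.

\subsection{Languages and Theories}

We fix $\mathcal L$ and regard its \emph{expressions}, i.e., its terms and
formul{\ae}, as strings over a finite alphabet $\mathcal A$. The variables are
$\mathsf v,\mathsf v',\mathsf v'',\dots$, and compound $\mathcal L^0$-terms
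are written $\su t$, $(t+u)$ and $(t\times u)$. (For Polish notation, see
Remark~\ref{rem:polish}.) The set of all strings over $\mathcal A$, the empty
one included, is $\mathcal A^\ast$, and $|\beta|$ is the length of $\beta$. By
$C(t)$ we mean the result of putting $t$ for the free occurrences of $x$
in~$C(x)$.

The theory $\mathsf R$ is that of \citet{TMR}. All we need is that it proves
$t=\underline n$ whenever the closed $\mathcal L^0$-term $t$ has value~$n$.

\subsection{Naming Devices}\label{sub:numerals}

The \emph{standard numeral} $\underline n$ consists of $n$ letters $\su$
followed by $\zero$. The \emph{efficient numerals} are given by
\[
\overline 0:=\zero,\qquad
\overline{2n+1}:=\su(\su\su\zero\times\overline n),\qquad
\overline{2n+2}:=\su\su(\su\su\zero\times\overline n).
\]
We call each use of the second or third clause a \emph{digit}. If
$\overline m$ has $d$ digits, then $m\leq 2^{d+1}-2$. For $e\geq1$, the
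numeral $\overline{2^e}$ arises by $e-1$ uses of the second clause and one use
of the third, so its length is $7e+2$.

\subsection{G\"odel Numberings}\label{sub:numberings}

A \emph{G\"odel numbering} is an effective injection $\xi$ from
$\mathcal A^\ast$, or from the set of expressions, into $\omega$. It is
\emph{monotonic} with respect to sub-strings if $\xi(\gamma)<\xi(\beta)$
whenever $\gamma$ is a proper sub-string of $\beta$. Its restriction to
expressions is then monotonic with respect to sub-expressions. A monotonic
$\xi$ is \emph{strongly monotonic} for efficient numerals if
$m<\xi(\overline m)$ for every code $m$ of an expression, and likewise for
standard numerals.

A function or relation, on numbers or strings, is (Kalm\'ar) \emph{elementary}
if it can be computed in time bounded by an exponential tower of fixed height
in the length of the input; see \citep{Ritchie1963} or
\citep[Chapter~2]{SW2012}. This class is closed under composition and bounded
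search. A partial function counts as elementary if, in addition, its domain is
elementary. A numbering $\xi$ is \emph{$\mathcal E$-adequate} if the following
are elementary:
\begin{enumerate}[1.]
\item the relations induced on codes by the usual syntactic relations (being a
variable, term, atomic formula, formula or sentence, occurring free in, being
a $\mathsf{PA}$-derivation of);\footnote{Derivations may be treated as
strings, with a separator in $\mathcal A$, or as sequences of codes under an
elementary sequence coding. The choice does not matter here.}
\item the functions induced on codes by the term and formula constructors and
by substitution;
\item the functions $n\mapsto\xi(\underline n)$ and
$n\mapsto\xi(\overline n)$.
\end{enumerate}
On strings, all these relations and operations are elementary, and so is the
formation of numerals. Since we can decode, work on strings and encode again,
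\emph{$\xi$ is $\mathcal E$-adequate whenever $\xi$ and $\xi^{-1}$ are
elementary}.

\section{A Monotonic Numbering by Addresses}\label{sec:construction}

Let $\ph$ be a new letter. List the strings over $\mathcal A\cup\{\ph\}$ as
$\alpha_0,\alpha_1,\dots$, by increasing length and alphabetically within each
length. Thus $|\alpha_k|\leq k$. Put $e_k:=32^{2^k}$. We use only the
following facts about these numbers:
\begin{equation}\label{eq:growth}
e_{k+1}=e_k^2,\qquad 8k<e_k,\qquad e_k^4<2^{e_k-1}.
\end{equation}
The second holds since $e_k\geq 32\cdot2^k$, and the third since
$e^4<2^{e-1}$ for all $e\geq32$.

The construction has one parameter: an elementary sequence $t_0,t_1,\dots$ of
closed $\mathcal L^0$-terms such that
\begin{equation}\label{eq:names}
t_k\text{ has value }2^{e_k}\qquad\text{and}\qquad e_k\leq|t_k|\leq 8e_k.
\end{equation}

\begin{center}
\setlength{\fboxsep}{8pt}
\colorbox{black!12}{\begin{minipage}{0.9\textwidth}
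Let $\sigma_k$ be the result of replacing each $\ph$ in $\alpha_k$ by $t_k$.
Whenever $\sigma_k=\lambda\beta\rho$, for possibly empty strings
$\lambda,\beta,\rho$, we call
\[
2^{e_k}-\bigl(|\lambda|\cdot e_k^2+|\rho|\bigr)
\]
an \emph{address} of $\beta$ in $\sigma_k$. For $\beta\in\mathcal A^\ast$, let
$\xi(\beta)$ be the least address that $\beta$ has in any of
$\sigma_0,\sigma_1,\dots$
\end{minipage}}
\end{center}

\medskip\noindent
By \eqref{eq:growth} and \eqref{eq:names}, we have
\begin{equation}\label{eq:length}
|\sigma_k|\leq k\cdot 8e_k<e_k^2=e_{k+1}.
\end{equation}
So the number subtracted from $2^{e_k}$ has the two digits $|\lambda|$ and
$|\rho|$ in base $e_k^2$. In particular, it is less than $e_k^4<2^{e_k-1}$.
Hence every address $a$ in $\sigma_k$ satisfies
\begin{equation}\label{eq:block}
2^{e_k-1}<a\leq 2^{e_k}.
\end{equation}
It follows that the addresses in $\sigma_k$ lie below all addresses in
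$\sigma_j$, for $j>k$.

\begin{lemma}\label{lem:main}
\leavevmode
\begin{enumerate}[i.]
\item Every string in $\mathcal A^\ast$ has an address, and no two strings
share one. So $\xi$ is total and injective.
\item $\xi$ is monotonic with respect to sub-strings.
\item If $\ph$ occurs in $\alpha_k$, then $\xi(\sigma_k)=2^{e_k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A string $\beta\in\mathcal A^\ast$ is some $\alpha_k$ without $\ph$. Then
$\beta=\sigma_k$, and $\beta$ has the address $2^{e_k}$. An address determines
$k$, by \eqref{eq:block}. It therefore determines the digits $|\lambda|$ and
$|\rho|$, and with them $\beta$.

(ii) Let $\beta=\mu\gamma\pi$, where $\mu$ and $\pi$ are not both empty. Take
the decomposition $\sigma_k=\lambda\beta\rho$ with address $\xi(\beta)$. Then
$\sigma_k=(\lambda\mu)\gamma(\pi\rho)$, so
\[
\xi(\gamma)\leq\xi(\beta)-|\mu|\cdot e_k^2-|\pi|<\xi(\beta).
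\]

(iii) The string $\sigma_k$ contains $t_k$. For $j<k$, we get
$|\sigma_j|<e_{j+1}\leq e_k\leq|\sigma_k|$ from \eqref{eq:names} and
\eqref{eq:length}. So $\sigma_k$ has no address in an earlier $\sigma_j$. Its
only address in $\sigma_k$ is $2^{e_k}$, and all later addresses are larger.
\end{proof}

Now suppose that $x$ occurs free in the expression $C(x)$. The string $C(\ph)$
is some $\alpha_k$, and then $\sigma_k=C(t_k)$. By Lemma~\ref{lem:main}(iii),
\begin{equation}\label{eq:fix}
\xi(C(t_k))\text{ is the value of }t_k.
\end{equation}
If $x$ does not occur free in $C$, we have $\xi(C(\overline n))=n$ for
$n:=\xi(C)$. So this case of Theorem~\ref{thm:main} is trivial for any
numbering.

We define $\xi_1$ by choosing $t_k:=\overline{2^{e_k}}$. These terms have
length $7e_k+2$, so they satisfy \eqref{eq:names}. For this choice,
\eqref{eq:fix} is clause (a) of Theorem~\ref{thm:main}.

\section{Strong Monotonicity}\label{sec:strong}

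To obtain $\xi_2$, we name the same powers of $2$ by repeated doubling:
\[
u_0:=\su\zero,\qquad u_{e+1}:=(\su\su\zero\times u_e).
\]
The term $u_e$ has value $2^e$ and length $6e+2$. So $t_k:=u_{e_k}$ satisfies
\eqref{eq:names}. Let $\xi_2$ be the resulting numbering. From \eqref{eq:fix}
we get $\mathsf R\vdash t_k=\underline{\xi_2(C(t_k))}$. The rest of clause (b)
is supplied by the next lemma.

\begin{lemma}\label{lem:strong}
For all $m\in\omega$, we have $m<\xi_2(\overline m)$ and
$m<\xi_2(\underline m)$.
\end{lemma}

\begin{proof}
Say $\xi_2(\overline m)$ is an address in $\sigma_k$. Each digit of
$\overline m$ contributes a letter $\su$ that is directly followed by a left
bracket. But in a copy of $t_k$, each $\su$ is directly followed, within that
copy, by $\su$ or $\zero$. So the letters contributed by the digits all come
from $\alpha_k$. Hence $\overline m$ has at most $|\alpha_k|\leq k$ digits,
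and by \eqref{eq:block},
\[
m<2^{k+1}\leq 2^{e_k-1}<\xi_2(\overline m).
\]
For standard numerals, \eqref{eq:block} and monotonicity give
$0<\xi_2(\underline 0)<\dots<\xi_2(\underline m)$.
\end{proof}

\begin{remark}\label{rem:polish}
In Polish notation, with $\mathsf M$ for multiplication, $\overline{2^e}$ and
$u_e$ have lengths $5e+2$ and $4e+2$, so \eqref{eq:names} still holds. In the
proof of Lemma~\ref{lem:strong}, read $\mathsf M$ for the left bracket.
Nothing else depends on the notation.
\end{remark}

\section{Computational Constraints}\label{sec:comp}

It remains to see that our numberings are effective and $\mathcal E$-adequate.
Let $\xi$ be either of them.

\begin{lemma}\label{lem:elem}
Both $\xi$ and $\xi^{-1}$ are elementary.
\end{lemma}

\begin{proof}
By \eqref{eq:block}, a number $a$ can be an address in $\sigma_k$ only if
$k\leq a$. The functions $k\mapsto e_k$ and $k\mapsto\sigma_k$ are elementary.
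So, by inspecting the decompositions of $\sigma_0,\dots,\sigma_a$, we find in
elementary time the string with address $a$, or learn that there is none.

Given $\beta$, we compute the $k$ with $\beta=\alpha_k$, which is at most
exponential in $|\beta|$. Since $2^{e_k}$ is an address of $\beta$, a search
up to this elementary bound finds $\xi(\beta)$. Conversely, $a$ is a code just
in case there is a string $\beta$ with address $a$ and $\xi(\beta)=a$. In that
case, $\xi^{-1}(a)=\beta$.
\end{proof}

By the last observation of Section~\ref{sub:numberings}, the numberings
$\xi_1$ and $\xi_2$ are $\mathcal E$-adequate. This completes the proof of
Theorem~\ref{thm:main}.

\section{Summary and Perspectives}

Monotonicity is compatible with self-reference because a term of length about
$e$ can denote $2^e$, while a fixed formula filled with that term has only
about $e^2$ occurrences of sub-strings. Addresses place these occurrences
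beneath $2^e$ in the right order, and passing to the least address preserves
that order. Strong monotonicity restricts only the codes of numerals, and it
is met by writing the powers of $2$ in another way.

The price of the short verification is the size of the codes. Our bound on the
code of $\alpha_k$ is triply exponential in $k$, where the lists of \citep{GV}
give a singly exponential bound. This makes no difference to
$\mathcal E$-adequacy. It does mean that our numberings do not answer the
questions of Grabmayr and Visser about p-time versions of
Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem[Grabmayr and Visser(2020)]{GV}
Grabmayr, B. and Visser, A. (2020).
\newblock Self-reference upfront: A study of self-referential G\"odel
numberings.
\newblock arXiv:2006.12178. Later published in \emph{The Review of Symbolic
Logic}. Section numbers refer to the arXiv version.

\bibitem[Halbach and Visser(2014)]{HV2014}
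Halbach, V. and Visser, A. (2014).
\newblock Self-reference in arithmetic II.
\newblock \emph{The Review of Symbolic Logic}, 7:692--712.

\bibitem[Heck(2007)]{Heck2007}
Heck, R.~K. (2007).
\newblock Self-reference and the languages of arithmetic.
\newblock \emph{Philosophia Mathematica}, 15:1--29.

\bibitem[Kripke(1975)]{Kripke1975}
Kripke, S.~A. (1975).
\newblock Outline of a theory of truth.
\newblock \emph{The Journal of Philosophy}, 72:690--716.

\bibitem[Kripke(2023)]{Kripke2023}
Kripke, S.~A. (2023).
\newblock G\"odel's theorem and direct self-reference.
\newblock \emph{The Review of Symbolic Logic}, 16. arXiv:2010.11979.

\bibitem[Ritchie(1963)]{Ritchie1963}
Ritchie, R.~W. (1963).
\newblock Classes of predictably computable functions.
\newblock \emph{Transactions of the American Mathematical Society},
106:139--173.

\bibitem[Schwichtenberg and Wainer(2012)]{SW2012}
Schwichtenberg, H. and Wainer, S.~S. (2012).
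\newblock \emph{Proofs and Computations}.
\newblock Cambridge University Press.

\bibitem[Tarski et~al.(1953)]{TMR}
Tarski, A., Mostowski, A., and Robinson, R.~M. (1953).
\newblock \emph{Undecidable Theories}.
\newblock North-Holland.

\bibitem[Visser(1989)]{Visser1989}
Visser, A. (1989).
\newblock Semantics and the liar paradox.
\newblock In Gabbay, D. and Guenthner, F., editors, \emph{Handbook of
Philosophical Logic}, volume~IV, pages 617--706. Reidel.

\end{thebibliography}

\appendix

\section{Bijective Numberings}

The lists built in \citep{GV} have no gaps, so the numberings they define are
onto $\omega$. Theorem~\ref{thm:main} does not ask for this, but it can be
arranged afterwards, using filler expressions as Grabmayr and Visser do.

Let $D$ be either $\mathcal A^\ast$, ordered by the sub-string relation, or
the set of expressions, ordered by the sub-expression relation.

\begin{lemma}
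Let $\xi$ be $\xi_1$ or $\xi_2$. There is a monotonic bijection
$\eta\colon D\to\omega$, with $\eta$ and $\eta^{-1}$ elementary, that agrees
with $\xi$ on all members of $D$ containing the letter $\zero$.
\end{lemma}

\begin{proof}
If $D=\mathcal A^\ast$, let $\varphi_m$ consist of $m$ primes. Otherwise, let
$\varphi_m$ be the variable with $m$ primes. Put
$F:=\{\varphi_m\mid m\in\omega\}$, and let $h_0<h_1<\cdots$ list the numbers
outside $\xi(D\setminus F)$. The numbers
$\xi(\varphi_0)<\xi(\varphi_1)<\cdots$ are on this list. So the list is
infinite, and $h_m\leq\xi(\varphi_m)$. Set $\eta(\varphi_m):=h_m$, and let
$\eta$ agree with $\xi$ on $D\setminus F$. Then $\eta$ is a bijection and
$\eta\leq\xi$ on $D$.

Let $\gamma$ be a proper part of $\beta$. If $\beta\notin F$, then
$\eta(\gamma)\leq\xi(\gamma)<\xi(\beta)=\eta(\beta)$. If $\beta=\varphi_m$,
then $\gamma=\varphi_j$ for some $j<m$, and $h_j<h_m$. So $\eta$ is monotonic.

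By Lemma~\ref{lem:elem}, the set $\xi(D\setminus F)$ is elementary. Counting
its non-members up to $\xi(\varphi_m)$ finds $h_m$, and counting those below
$h_m$ recovers $m$. So $\eta$ and $\eta^{-1}$ are elementary.
\end{proof}

All numerals contain $\zero$, as do the expressions $C(t_k)$ in
\eqref{eq:fix}. Their codes are therefore unchanged, and $\eta$ inherits
clause (a), respectively clause (b), of Theorem~\ref{thm:main}.

\end{document}
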